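\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\br}{\mathbf r}
\title{Counterparts of the WKI soliton hierarchy associated with graded Lie algebras, and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $\mathrm{so}(3,\R)$ counterpart of the Wadati--Konno--Ichikawa (WKI) hierarchy is extended to periodically graded semisimple Lie algebras. The flows are local and commute, and they have infinitely many compatible Hamiltonian operators. For gradings of period one or three, one operator is local and of second order. Every simple Lie algebra not of type $C$ gives a hierarchy for which this operator is constant, as it is for $\mathrm{so}(3,\R)$. Conversely, among the corresponding second-order systems with scalar, field-dependent dispersion, exactly three types have a symmetry of order at least four, whatever the number of components.
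\end{abstract}

\section{Introduction}

A soliton hierarchy is usually read off from a matrix spectral problem, and the Lie algebra containing the spectral matrix determines its fields and its Hamiltonian operators. In the WKI problem \cite{WKI} the spectral matrix is proportional to the spectral parameter, and the resulting equations are quasilinear. Ma, Manukure and Zheng \cite{MMZ} replaced $\mathrm{sl}(2,\R)$ in this problem by $\mathrm{so}(3,\R)$. They obtained a two-component bi-Hamiltonian hierarchy, with the compatibility of its two operators checked by computer algebra. It is natural to ask which other counterparts exist, and how complete a list one can give.

Several extensions are known. Tsuchida and Wadati \cite{TW} found multi-field versions of a higher WKI flow. Fran\c ca, Gomes and Zimerman \cite{FGZ} proposed a higher grading scheme for spectral matrices of WKI shape and worked it out for $A_1^{(1)}$. Deformations of the two-component problem appear in \cite{SWJH}. The related Heisenberg and filament flows have been developed on a fixed adjoint orbit \cite{TT,DDZ}. Second-order homogeneous Hamiltonian operators were brought to a canonical form in \cite{Pot,Doy} and identified with three-forms in \cite{VV}. Their compatibility with first-order operators is studied in \cite{LOV}.

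Our construction has three steps.

{\bf Step 1 - Choosing a slice:} In a $\mathbb Z/m$-graded Lie algebra we take $U=\lambda(e+u)$, with $u$ in any complement of a Cartan subspace of $\g_1$. The eigenvalues of $e+u$ are allowed to vary.

{\bf Step 2 - Dressing and projecting:} The dressing method of \cite{DS,GHM} solves the stationary zero curvature equation. A field-dependent projection onto the slice then gives the Lax matrices.

{\bf Step 3 - Restricting a resolvent:} The inverse of the affine Poisson operator is restricted to the slice. This one operator yields all the Hamiltonian structures and their compatibility. The idea of a family of symplectic forms thinned out by a reduction comes from the theory of generating operators \cite{GVY}.

The outcome, Theorem \ref{thm1}, contains the result of \cite{MMZ} as its three-dimensional case, with a proof that needs no computer. It also gives multi-component hierarchies with the constant operator of \cite{MMZ}, including one with 56 components for $E_8$. Theorem \ref{thm2} is a converse. It classifies the integrable systems with a second-order operator and scalar, field-dependent dispersion, in any number of components. Its two-component part uses the canonical densities of Mikhailov, Shabat and Yamilov \cite{MSY}. Their classification is of normal forms up to changes of variables, whereas we determine the Hamiltonians themselves from a single symmetry. The last section lists what remains open.

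\section{Counterparts of the WKI soliton hierarchy}

\subsection{The $\mathrm{so}(3,\R)$ hierarchy}

We first record the result to be extended. Let $[e_1,e_2]=e_3$ and cyclically, let $U=\lambda(e_1+pe_2+qe_3)$, and write $\partial=d/dx$. The hierarchy of \cite{MMZ} is
\[
u_{t_j}=K_j=J\frac{\delta\mathcal H_j}{\delta u}=M\frac{\delta\mathcal H_{j-1}}{\delta u},\qquad
\mathcal H_0=-\int\sqrt{1+p^2+q^2}\,dx,
\]
where $u=(p,q)^T$, the second representation holds for $j\ge1$, and
\begin{equation}\label{JM}
J=\begin{bmatrix}0&-\partial^2\\ \partial^2&0\end{bmatrix},\quad
M=\partial^3-\partial^2\tilde y\,\partial^{-1}\tilde y^T\partial^2,\quad
\tilde y=\frac{(-q,p)^T}{\sqrt{1+p^2+q^2}} .
\end{equation}

\subsection{Counterparts for graded Lie algebras}

Let $\g=\bigoplus_{j\in\mathbb Z/m}\g_j$, $m\ge1$, be a graded real or complex semisimple matrix Lie algebra. The value $m=1$ means that there is no grading. Let $\langle\cdot,\cdot\rangle$ be a nonzero multiple of the Killing form. It pairs $\g_j$ with $\g_{-j}$. Fix $e\in\g_1$, $e\neq0$, with $\ad e$ semisimple, and put
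\[
\z=\ker\ad e,\qquad \n=\operatorname{im}\ad e,\qquad \fa=\text{the centre of }\z .
\]
These spaces are graded, $\g=\z\oplus\n$, and $[\z,\n]\subset\n$. We assume that
\begin{equation}\label{hyp}
\z_1\subset\fa .
\end{equation}
Thus $\z_1$ is a Cartan subspace in the sense of Vinberg \cite{Vin}. The assumption holds, for instance, if $e$ is regular or if $\z_1$ is a line. Choose any complement $\m$ of $\z_1$ in $\g_1$, and consider
\begin{equation}\label{sp}
\phi_x=U\phi,\qquad U=\lambda S,\qquad S=e+u,\qquad u\in\m .
\end{equation}
We call a function \emph{local} if it is a polynomial in $u_x,u_{xx},\dots$ whose coefficients are analytic near $u=0$.

The map $(y,\Lambda)\mapsto\exp(\ad y)\Lambda$ from $\n_0\times\z_1$ to $\g_1$ has the bijective differential $(y,\Lambda)\mapsto[y,e]+\Lambda$ at $(0,e)$. Hence $S=\exp(\ad y)\Lambda$, with $y(u)$ and $\Lambda(u)$ analytic near $u=0$. By \eqref{hyp}, $\ad\Lambda$ vanishes on $\z$, and it is invertible on $\n$ for small $u$. So for $B=\ad S$ we have
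\[
\g=\ker B\oplus\operatorname{im}B,\qquad \g_1=\fc(u)\oplus\m,\qquad \fc(u):=\ker B\cap\g_1,
\]
and $\fc(u)$ is abelian. Let $\pi:\g_1\to\m$ be the projection along $\fc(u)$.

There is a series $G=\exp(y)\exp\bigl(\sum_{j\ge1}y_j\lambda^{-j}\bigr)$, with local $y_j\in\n_{-j}$, such that
\begin{equation}\label{dress}
\tilde U:=G^{-1}UG-G^{-1}G_x=\sum_{j\ge0}\Lambda_j\lambda^{1-j},\qquad \Lambda_0=\Lambda,\quad \Lambda_j\in\z_{1-j}.
\end{equation}
Indeed, $\Lambda_j$ is $[\Lambda,y_j]$ plus an element of $\g_{1-j}$ determined by the earlier terms, and a unique $y_j$ removes its component in $\n$. Each monomial of $y_j$ and $\Lambda_j$ contains exactly $j$ derivatives. For $a\in\fa_d$ put
\[
W^a=GaG^{-1}=\sum_{j\ge0}W^a_j\lambda^{-j},\qquad W^a_j\in\g_{d-j}.
\]
Since $a$ commutes with $\tilde U$, we have $W^a_x=[U,W^a]$, that is,
\begin{equation}\label{rec}
BW^a_0=0,\qquad BW^a_{j+1}=\partial W^a_j,\quad j\ge0 .
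\end{equation}

Now let $r\ge2$ and $a\in\fa_r$, so that $W^a_{r-1}\in\g_1$. We introduce the Lax matrix
\[
V=\sum_{j=0}^{r-2}W^a_j\lambda^{r-j}+\lambda v,\qquad v=\pi W^a_{r-1}.
\]
We have $Bv=BW^a_{r-1}$. So \eqref{rec} cancels every power of $\lambda$ except the first in $U_t-V_x+[U,V]=0$, and what remains is the local equation
\begin{equation}\label{flow}
u_t=K_{a,r}:=\partial\,\pi W^a_{r-1},\qquad r\ge2,\quad a\in\fa_r .
\end{equation}

These flows are independent. By \eqref{rec}, the part of $K_{a,r}$ that is linear in $u$ is
\[
\pi|_{u=0}\,(\ad e|_\n)^{-r}[a,\partial^ru],
\]
and $\pi|_{u=0}$ is injective on $\n_1$. If this part vanishes, then $[a,\m]=0$, so $a$ commutes with $\g_1$. It then commutes with every $\n_j=(\ad e)^{j-1}\n_1$ and with $\z$, and therefore $a=0$. Hence $K_{a,r}$ has order $r$ for $a\ne0$, and the flows are linearly independent when $a$ runs over a basis of each $\fa_r$. There are infinitely many of them, because $e\in\fa_1$.

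We next prove that they commute. Let $D$ be the derivation along \eqref{flow}, and put $\tilde V=G^{-1}VG-G^{-1}DG$. Then
\begin{equation}\label{zct}
D\tilde U-\tilde V_x+[\tilde U,\tilde V]=0 .
\end{equation}
If $\tilde V$ had a component in $\n$, its leading coefficient would commute with $\Lambda$, which is impossible. So $\tilde V$ takes values in $\z$, and
\[
DW^b=[V,W^b],\qquad b\in\fa .
\]
Take two flows $D_1,D_2$. Write their Lax matrices as $V_i=\lambda^{r_i}W^{a_i}+Z_i$, where $Z_i=\lambda z_i+O(\lambda^0)$ and $z_i\in\fc(u)$. The last formula and $[W^{a_1},W^{a_2}]=0$ give
\[
F:=D_1V_2-D_2V_1-[V_1,V_2]=D_1Z_2-D_2Z_1-[Z_1,Z_2].
\]
The right side is $O(\lambda)$, since $[z_1,z_2]=0$. The left side is a polynomial without constant term. Thus $F=\lambda F_1$ with $F_1=D_1v_2-D_2v_1\in\m$. The two zero curvature equations imply
\[
[D_1,D_2]U=F_x-[U,F].
\]
The coefficient of $\lambda^2$ shows that $F_1\in\fc(u)\cap\m=0$. Hence $[D_1,D_2]=0$.

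\section{Bi-Hamiltonian structures}

\subsection{Hamiltonian structures}

Let $\iota:\m\to\g$ be the inclusion, and let $\iota^*:\g\to\m^*$ be its transpose. Define
\[
\mathcal H_{a,j}=\int\langle a,\Lambda_j\rangle\,dx,\qquad j\ge0,\quad a\in\fa_{j-1}.
\]
Pairing \eqref{zct} with $a$ shows that these functionals are conserved by all the flows \eqref{flow}. Varying \eqref{dress} gives $\delta\tilde U=G^{-1}\delta U\,G-\zeta_x+[\tilde U,\zeta]$, where $\zeta=G^{-1}\delta G$. Pairing this with $a$ yields
\begin{equation}\label{grad}
\frac{\delta\mathcal H_{a,j}}{\delta u}=\iota^*W^a_j,\qquad j\ge0 .
\end{equation}
No index is exceptional here, whereas the trace identity in \cite{MMZ} misses $j=1$.

For $k\ge1$ consider the pseudodifferential operators
\[
\Sigma_k=\iota^*(\partial^{-1}B)^k\partial^{-1}\iota,\qquad
N=\partial\,\pi\,(\partial^{-1}B)^m\partial^{-1}\iota .
\]
By the grading, $\Sigma_k=0$ unless $k\equiv-2\pmod m$. We call such integers \emph{admissible}.

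For admissible $k\ge1$, the leading coefficient $\iota^*B^k\iota$ of $\Sigma_k$ is invertible. Indeed, let $v\in\m$ lie in its kernel. Then $B^kv\in\g_{-1}$ is orthogonal to both $\m$ and $\fc(u)$, so $B^kv=0$, and $v\in\ker B\cap\m=0$. The leading coefficient $\pi B^m\iota$ of $N$ is also invertible, because $\ker B\cap\operatorname{im}B=0$. Since $B\iota\pi=B$ on $\g_1$, we have
\begin{equation}\label{SN}
\Sigma_kN=\Sigma_{k+m}.
\end{equation}
We can therefore define $J_k$ for all admissible $k\in\mathbb Z$ by
\[
J_k=\Sigma_k^{-1}\quad(k\ge1),\qquad J_{k-m}=NJ_k .
\]

Apply $\Sigma_k$ or $N$ to one of the flows. By \eqref{rec}, each $\partial^{-1}$ meets an explicit total derivative, and we take the primitives $v$ and $W^a_j$. With this meaning,
\[
\Sigma_kK_{a,r}=\iota^*W^a_{r-1-k}\quad(1\le k\le r-1),\qquad NK_{a,r+m}=K_{a,r}.
\]
Together with \eqref{grad}, this gives
\begin{equation}\label{ham}
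K_{a,r}=J_k\frac{\delta\mathcal H_{a,r-1-k}}{\delta u}\qquad\text{for all admissible }k\le r-1 .
\end{equation}

The value $k=1$ is admissible exactly when $m=1$ or $m=3$. In that case
\begin{equation}\label{J1}
J_1=\partial\,\omega^{-1}\partial,\qquad \omega(v,v')=(\omega v)(v')=T(S,v,v'),\quad v,v'\in\m,
\end{equation}
where $T(X,Y,Z)=\langle[X,Y],Z\rangle$ is a constant three-form on $\g_1$. This is a local second-order operator in the canonical form of \cite{Pot,Doy}. For $\mathrm{so}(3,\R)$ it corresponds to the Marsden--Weinstein form \cite{MW} on the curves $\int S\,dx$.

\subsection{Bi-Hamiltonian structures}

We use the term Hamiltonian operator for a Poisson structure, possibly non-local, in the sense of De Sole and Kac \cite{DSK}. We need two of their theorems on rational skew-adjoint matrix pseudodifferential operators.

(F1) If $\Sigma$ is invertible, then $\Sigma^{-1}$ is Hamiltonian if and only if $\Sigma$ is symplectic. This means that its symbol satisfies, for all $i,j,l$,
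\[
\sum_{s\ge0}\Bigl(\frac{\partial\Sigma_{li}(\mu)}{\partial u_j^{(s)}}\nu^s-\frac{\partial\Sigma_{lj}(\nu)}{\partial u_i^{(s)}}\mu^s+(-\mu-\nu-\partial)^s\frac{\partial\Sigma_{ij}(\nu)}{\partial u_l^{(s)}}\Bigr)=0 .
\]

(F2) If $P_0,P_1$ are compatible Hamiltonian operators and $P_0$ is invertible, then all the operators $(P_1P_0^{-1})^iP_0$, $i\ge0$, are Hamiltonian and compatible.

For a moment let $S$ range over all of $\g$. For every constant $z$, the operator $\partial-z\ad S$ is the standard affine Hamiltonian operator. By (F1), its inverse is symplectic. The identity in (F1) is linear in $\Sigma$, and it involves only the entries and the variables with indices $i,j,l$. It therefore survives when we take these indices in a basis of $\m$ and set $S=e+u$. The constant operator $\iota^*\partial^{-1}\iota$ is symplectic too.

Let $k_0$ be the least positive admissible integer. Expanding the inverse and using \eqref{SN}, we find that
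\[
\iota^*(\partial-zB)^{-1}\iota-\iota^*\partial^{-1}\iota=\sum_{k\ge1}z^k\Sigma_k=z^{k_0}\Sigma_{k_0}(1-z^mN)^{-1}
\]
is symplectic. By (F1) again, $J_{k_0}-z^mNJ_{k_0}$ is Hamiltonian for every $z\ne0$. The Jacobi identity is quadratic in the operator, so $J_{k_0}$ and $NJ_{k_0}$ form a Hamiltonian pair.

By (F2), the operators $N^iJ_{k_0}$ with $i\ge0$ are compatible. Apply (F2) once more, with $P_0=N^iJ_{k_0}$ and $P_1=N^{i-1}J_{k_0}$ for arbitrarily large $i$. This shows that all the $J_k$ are Hamiltonian and compatible.

Finally, for admissible $k\ge1$, equation \eqref{ham} says that the $J_k$-bracket of $\mathcal H_{b,i}$ and $\mathcal H_{a,j}$ is the derivative of $\mathcal H_{b,i}$ along $K_{a,j+k+1}$. That derivative is zero. We have proved the following.

\begin{thm}\label{thm1}
Assume \eqref{hyp}, and let $\m$ be any complement of $\z_1$ in $\g_1$. The spectral problem \eqref{sp} generates infinitely many independent, local, commuting flows \eqref{flow}, which conserve all the local functionals $\mathcal H_{a,j}$. The operators $J_k$, $k\equiv-2\pmod m$, are compatible Hamiltonian operators, and each flow has the infinitely many Hamiltonian forms \eqref{ham}. The functionals are in involution for every $J_k$ with $k\ge1$. If $m=1$ or $m=3$, then $J_1$ is the local second-order operator \eqref{J1}.
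\end{thm}

\subsection{Examples}

{\bf The algebra $\mathrm{so}(3,\R)$.} Take $m=1$, $e=e_1$, $\m=\operatorname{span}(e_2,e_3)$ and $\langle e_i,e_j\rangle=\delta_{ij}$. Then $\mathcal H_{e,0}=-\mathcal H_0$ and $J_1=-J$. With $y=(-q,p)^T$ we find
\[
\Sigma_2=-\partial^{-1}\bigl(\partial^{-1}+y\,\partial^{-1}y^T\bigr)\partial^{-1}.
\]
The identity $\partial+y^T\partial\,y=\sqrt{1+|y|^2}\,\partial\,\sqrt{1+|y|^2}$ shows that the middle factor has the inverse $\partial-\partial\tilde y\,\partial^{-1}\tilde y^T\partial$. So $J_2=-M$, and we recover the pair \eqref{JM} and the flows $K_j=K_{e,j+2}$.

\medskip
{\bf Contact gradings.} Let $\g$ be complex, simple and not of type $C_l$, $l\ge1$. Let $\g=\g^{-2}\oplus\dots\oplus\g^2$ be the grading by the coroot of the highest root. Reduction modulo $m=3$ gives $\g_0=\g^0$ and $\g_1=\g^1\oplus\g^{-2}$.

Because type $C$ is excluded, $\g^1$ contains a long root vector. Hence there is a subalgebra $\mathrm{sl}(3)$ of long roots with $E_{12},E_{23}\in\g^1$ and $\g^{-2}=\C f$, $f=E_{31}$. Put $e=E_{12}+E_{23}+E_{31}$, which is semisimple. All other roots take the values $0,\pm1$ on the coroots of this subalgebra. So $\g$ is the sum of $\mathrm{sl}(3)$, copies of $\C^3$ and its dual, and trivial modules, and the trivial modules lie in $\g^0$. As $e$ is invertible on $\C^3$ and on its dual, we get $\z_1=\C e$ and $e^2\in\fa_2$. Thus \eqref{hyp} holds.

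Choose $\m=\g^1$ and write $S=f+z$ with $z\in\g^1$. Then $\omega(v,v')=\langle f,[v,v']\rangle$ is constant. The Freudenthal quartic
\[
\mathcal Q(z)=\langle f,(\ad z)^4f\rangle
\]
is nonzero at $E_{12}+E_{23}$. The polynomial $tf+z\mapsto t^2\mathcal Q(z)$ is invariant under $\exp\ad\g^0$. Hence $\Lambda$ is a constant multiple of $\mathcal Q(z)^{1/6}e$. Up to a scaling of time, the flow $K_{e^2,2}$ is therefore
\begin{equation}\label{Fr}
z_t=\omega^{-1}\bigl(\nabla\mathcal Q^{1/6}\bigr)_{xx}.
\end{equation}
In Darboux coordinates its operator is a direct sum of copies of the operator $J$ in \eqref{JM}. The system has 4 components for $G_2$ and 56 for $E_8$. For $\mathrm{sl}(n+2)$ it reads
\begin{equation}\label{vec}
p_t=\Bigl(\frac{p}{(p\cdot q)^{2/3}}\Bigr)_{xx},\qquad q_t=-\Bigl(\frac{q}{(p\cdot q)^{2/3}}\Bigr)_{xx},\qquad p,q\in\C^n .
\end{equation}
For $n=1$ its spectral problem is a reciprocal form of the modified Boussinesq problem \cite{FG}.

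\medskip
{\bf Octonions.} Let $\times$ be the cross product on $\R^7=\operatorname{Im}\mathbb O$. Put $C_ac=a\times c$ and
\[
X^\pm_a=\begin{bmatrix}C_a&\pm\sqrt3\,a\\ \pm\sqrt3\,a^T&0\end{bmatrix}\in\mathrm{so}(7,1).
\]
Polarizing $a\times(a\times c)=(a\cdot c)a-|a|^2c$ gives $[C_a,C_b]=-2C_{a\times b}-3(ab^T-ba^T)$. It follows that $[X_a^\pm,X_b^\pm]=-2X^\mp_{a\times b}$. It also follows that $[X^+_a,X^-_b]$ is the standard derivation $c\mapsto[[a,b],c]-3((ab)c-a(bc))$ of $\mathbb O$ (see \cite{Baez}). So $\g_0=\operatorname{Der}\mathbb O$ and $\g_{\pm1}=\{X^\pm_a\}$ define a grading of $\mathrm{so}(7,1)$ with $m=3$, and $T$ is proportional to $(a\times b)\cdot c$.

Take $e=X^+_\epsilon$ with $|\epsilon|=1$. This matrix is normal, hence semisimple, and $\z_{\pm1}=\R X^\pm_\epsilon\subset\fa$. For $u\perp\epsilon$ and $\mathbf s=\epsilon+u$, the flow with $a=2X^-_\epsilon$ and $r=2$ is
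\[
u_t=\bigl(\mathbf b-(\mathbf b\cdot\epsilon)\,\mathbf s\bigr)_x,\qquad \mathbf b=\frac{\mathbf s\times u_x}{|\mathbf s|^3}.
\]
Its Hamiltonian is a multiple of $\int\sqrt{1+|u|^2}\,dx$. This is the $G_2$-binormal motion studied by Ding and Zhong \cite{DZ}, written for a graph.

\section{Classification for scalar dispersion}

\subsection{The class of systems}

From now on we work over $\C$, with analytic data. Let $E=\C^{2n+1}$ and $S=(1,u)\in E$. Let $T$ be a constant three-form on $E$ such that $\omega=T(S,\cdot,\cdot)$ is non-degenerate on the hyperplane of the $u$'s. In suitable coordinates, every non-degenerate second-order homogeneous Hamiltonian operator is $\partial\omega^{-1}\partial$ for some such $T$ \cite{Pot,Doy,VV}. For a function $h(u)$ consider
\begin{equation}\label{sys}
u_t=K=\partial\,\omega^{-1}\partial\,\nabla h=(Au_x)_x,\qquad \omega(AX,Y)=h''(X,Y).
\end{equation}

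We say that the dispersion is \emph{scalar} if $A^2=w^{-4}I$ for some function $w(u)\neq0$. For $n=1$ this only means $\det h''\ne0$. If $w$ is affine, the projective reciprocal transformation $d\tilde x=w\,dx$ of \cite{VV} makes the eigenvalues of $A$ constant. Otherwise we call the dispersion \emph{field-dependent}. Symmetries are analytic functions of finitely many jet variables, without explicit $x$ or $t$.

\begin{thm}\label{thm2}
Let \eqref{sys} have scalar, field-dependent dispersion. Near a generic point the following are equivalent.
\begin{enumerate}
\item[(i)] The system has a symmetry of order at least four.
\item[(ii)] It is a flow $K_{a,2}$ of Theorem \ref{thm1}, with $m=1$ or $m=3$.
\item[(iii)] After an affine function is added to $h$, one of three cases holds:
\begin{enumerate}
\item[(A)] $n=1$ and $h=\sqrt{Q(S,S)}$, with $Q$ a non-degenerate quadratic form;
\item[(B)] $n=1$ and $h=(\ell_1(S)\ell_2(S)\ell_3(S))^{1/3}$, with independent linear forms $\ell_i$;
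\item[(C)] $n=3$ and $h=\sqrt{Q(S,S)}$, where $Q$ and $T$ are multiples of the norm and the three-form of the imaginary complex octonions.
\end{enumerate}
\end{enumerate}
For $n\ge2$, case {\rm(C)} follows from the assumption on the dispersion alone.
\end{thm}

To see that (iii) implies (ii), identify $E$ with $\g_1$ for the complexified examples $\mathrm{so}(3)$, $\mathrm{sl}(3)$ and $\mathrm{so}(7,1)$ above. Every point with $h\ne0$ is conjugate to a multiple of the element $e$ used there, so it may serve as $e$. The hyperplane of the $u$'s is a complement of $\z_1=\C e$, and constant factors are absorbed in $a$. If (ii) holds, then $K_{a,5}$ gives (i). It remains to prove that (i) implies (iii).

Extend $h$ and $w$ to a cone in $E$ as homogeneous functions of degree one. Then $A$ acts on $E/\C S$ and is homogeneous of degree $-2$. So $A^2=I$ on the hypersurface $\mathcal M=\{w=1\}$. Let $g,\rho,C,\tau$ be the restrictions of $h'',w'',h''',T$ to $\mathcal M$.

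The flat derivative along $\mathcal M$ splits as $D_XY=\nabla_XY-\rho(X,Y)S$, where $\nabla$ is a torsion-free connection. Since $T$ is constant and $h''(S,\cdot)=0$, we have $\nabla g=C$, $\nabla\omega=\tau$ and
\begin{equation}\label{dtau}
(\nabla_X\tau)(Y,Z,Z')=-\rho(X,Y)\omega(Z,Z')+\rho(X,Z)\omega(Y,Z')-\rho(X,Z')\omega(Y,Z).
\end{equation}

Let $E_\pm$ be the eigenbundles of $A$ for $\pm1$. They are isotropic for $g$ and $\omega$, have rank $n$, and are dual to each other under $g$. Changing the sign of $T$ interchanges them. For a section $Y$ of $E_+$, differentiate $(g-\omega)(Y,\cdot)=0$. Denoting components in $E_-$ by a superscript, we get
\begin{equation}\label{key}
2g\bigl((\nabla_XY)^-,Z\bigr)=\tau(X,Y,Z)-C(X,Y,Z).
\end{equation}
The left side vanishes for $Z\in E_-$. Now $C$ is symmetric and $\tau$ is skew, so taking $X\in E_+$ and then $X\in E_-$ shows that both tensors vanish unless all their arguments lie in the same eigenbundle. In particular,
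\begin{equation}\label{par}
(\nabla_XY)^-=0\qquad\text{for }X\in E_-,\ Y\in E_+ .
\end{equation}

We shall use two simple facts twice. First, if $w''=\kappa h''$, then $\kappa$ is constant. Indeed, the symmetry of third derivatives gives $\kappa_ih_{jl}=\kappa_jh_{il}$, and $h''$ is non-degenerate. If $\kappa\ne0$, we may then assume $w=\kappa h$.

Second, if in addition $C=0$, then $w^2$ is a non-degenerate quadratic form. Indeed, the third derivative of $w^2$ vanishes when one argument is $S$, by homogeneity, and it equals $2\kappa C$ on tangent vectors of $\mathcal M$. Non-degeneracy follows from that of $\rho=\kappa g$.

\subsection{More than two components}

Let $n\ge2$. Take $Y\in E_+$ and $Z,Z'\in E_-$ in \eqref{dtau}. As the mixed components of $\tau$ vanish, we obtain
\begin{equation}\label{star}
\tau\bigl((\nabla_XY)^-,Z,Z'\bigr)=\rho(X,Z')g(Y,Z)-\rho(X,Z)g(Y,Z').
\end{equation}
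For $X\in E_-$ the left side is zero, by \eqref{par}. Given $Z'$, we can choose $Y$ and $Z$ with $g(Y,Z')=0$ and $g(Y,Z)=1$. Hence $\rho=0$ on $E_-\times E_-$, and likewise on $E_+\times E_+$.

So $\rho(X,Z)=g(RX,Z)$ for $X\in E_+$ and $Z\in E_-$, where $R$ is an endomorphism of $E_+$. Since $w$ is not affine, $R\ne0$ at a generic point.

For $X,Y\in E_+$ write $\theta(X,Y)=(\nabla_XY)^-$, and put $Z=\theta(X,Y)$ in \eqref{star}. The left side vanishes, and so
\[
g\bigl(Y,\theta(X,Y)\bigr)\,RX=g\bigl(RX,\theta(X,Y)\bigr)\,Y .
\]
The vectors $RX$ and $Y$ are independent for a dense set of pairs $(X,Y)$. For these pairs $g(Y,\theta(X,Y))=0$, which by \eqref{key} means $C(X,Y,Y)=0$. Thus $C=0$ on $E_+$, and by symmetry also on $E_-$.

It follows from \eqref{key} that $\theta$ is skew. Taking $Y=X$ in \eqref{star} shows that $RX$ is parallel to $X$ for every $X$. Therefore $\rho=\kappa g$ with $\kappa\ne0$, and $w^2=Q(S,S)$ for a non-degenerate form $Q$.

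Equation \eqref{star} now says that the composition
\[
\Lambda^2E_+\xrightarrow{\ \theta\ }E_-\xrightarrow{\ \tau\ }\Lambda^2E_-^*
\]
is an isomorphism. This gives $n(n-1)/2\le n$. It also gives $\tau\neq0$ on $E_-$, which requires $n\ge3$. Hence $n=3$.

Define a product on $E$ by $Q(X\times Y,Z)=T(X,Y,Z)$. On $\mathcal M$ we have $S\times X=\kappa^{-1}AX$ for $X\perp S$. Therefore
\[
S\times(S\times X)=\kappa^{-2}\bigl(Q(S,S)X-Q(S,X)S\bigr)
\]
for all $S,X\in E$. After rescaling, this is a vector cross product in dimension seven, and over $\C$ every such product is isomorphic to the octonionic one \cite{BG}. This is case (C).

\subsection{Two components}

Let $n=1$. Then $\tau=0$, and $\omega$ is constant in the variables $u$. Choose coordinates $\xi,\eta$ on $\mathcal M$ along $E_+,E_-$. Let $\br=S/w$ be the position vector, and put $e^\psi=g(\br_\xi,\br_\eta)=\omega(\br_\xi,\br_\eta)$.

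By \eqref{par} and its mirror image, $\nabla_\xi\br_\eta=\nabla_\eta\br_\xi=0$. Since $\nabla\omega=0$, we also have
\[
\nabla_\xi\br_\xi=\psi_\xi\br_\xi+\alpha e^{-\psi}\br_\eta,\qquad
\nabla_\eta\br_\eta=\psi_\eta\br_\eta+\beta e^{-\psi}\br_\xi
\]
for some functions $\alpha,\beta$. The two components of $C$ are $-2\alpha$ and $-2\beta$. Differentiating $S=w\br$ and reducing modulo $\br$ gives
\begin{equation}\label{uu}
u_{\xi\xi}=\Bigl(\psi_\xi+\frac{2w_\xi}{w}\Bigr)u_\xi+\alpha e^{-\psi}u_\eta,\qquad
u_{\xi\eta}=\frac{w_\eta u_\xi+w_\xi u_\eta}{w}.
\end{equation}
Here $u_\xi$ and $u_\eta$ are eigenvectors of $A$, with eigenvalues $w^{-2}$ and $-w^{-2}$.

Let $\tilde K$ be a symmetry of order $k\ge4$. Linearizing the symmetry condition shows that $D_t(\tilde K')-[K',\tilde K']$ has order at most two, where $K'=\partial^2\circ A$. Following \cite{MSY}, conjugate $D_t-K'$ by $P(1+\sum_{j\ge1}t_j\partial^{-j})$, where $P=(u_\xi,u_\eta)$. The eigenvalues of $A$ are distinct, so the off-diagonal matrices $t_j$ can be chosen recursively to make the result $D_t-\operatorname{diag}(F_+,F_-)$.

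The $t_j$ do not affect the first two coefficients of $F_+$. These are $w^{-2}$ and $2(w^{-2})_x+2w^{-2}(P^{-1}P_x)_{11}$. With $\partial_s=w^{-1}\partial$, equation \eqref{uu} then gives
\begin{equation}\label{mu}
F_+=\partial_s^2+\mu\partial_s+f_0+\cdots,\qquad
w\mu=2\psi_\xi\xi_x+\frac{w_\xi\xi_x-w_\eta\eta_x}{w}.
\end{equation}

The off-diagonal entries of the conjugated operator $\tilde K'$ have order at most zero. So one diagonal entry $L$ has order $k$, and after a change of sign of $T$ we may assume it is the first. Then $L_t-[F_+,L]$ has order at most two. Its coefficients of orders $k+1$, $k$ and $k-1$ must therefore vanish.

The first of these conditions says that the leading coefficient of $L$, as a series in $\partial_s$, is constant. We normalize
\[
L=\partial_s^k+\tfrac k2\nu\,\partial_s^{k-1}+l\,\partial_s^{k-2}+\cdots .
\]
The second condition gives $w_t=\sigma_x$ with $\sigma=\mu-\nu$. Then $D_t-\sigma\partial_s$ commutes with $\partial_s$, and the third condition reads
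\[
\tfrac k2(\nu_t-\sigma\nu_s)=\partial_s\Bigl(\tfrac{k(2-k)}2\nu_s+\tfrac{k(2-k)}4\nu^2+2l-kf_0\Bigr).
\]
Since $(w\nu)_t=w(\nu_t-\sigma\nu_s)+(\sigma\nu)_x$, both $w$ and $w\nu$ are conserved densities.

To exploit this, note that a form of degree at least two in $u_x$, with coefficients depending on $u$, is a total derivative only if it vanishes. We have
\[
w_t=\bigl(dw(Au_x)\bigr)_x-w''(u_x,Au_x).
\]
Hence $w''(u_\xi,u_\xi)=w''(u_\eta,u_\eta)=0$, which means $w''=\kappa h''$ with a constant $\kappa$. Moreover, $\sigma$ equals $w^{-2}(w_\xi\xi_x-w_\eta\eta_x)$ up to a constant. Comparison with \eqref{mu} shows that $\psi_\xi\xi_x$ is a conserved density.

Write $d(\psi_\xi\,d\xi)=f\omega$, so that $f$ is a nowhere vanishing multiple of $\psi_{\xi\eta}$. Modulo total derivatives,
\[
(\psi_\xi\xi_x)_t\equiv f\,\omega(u_t,u_x)=f\,(\nabla h)_{xx}\cdot u_x
\equiv\tfrac12\bigl(f\,h'''(u_x,u_x,u_x)-f_x\,h''(u_x,u_x)\bigr).
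\]
This cubic form must vanish. Evaluating it on $u_\xi$ and on $u_\eta$, we find
\begin{equation}\label{alt}
\alpha\,\psi_{\xi\eta}=\beta\,\psi_{\xi\eta}=0 .
\end{equation}
Since $\rho=\kappa g$, the position vector satisfies
\[
\br_{\xi\xi}=\psi_\xi\br_\xi+\alpha e^{-\psi}\br_\eta,\qquad
\br_{\xi\eta}=-\kappa e^\psi\br,\qquad
\br_{\eta\eta}=\psi_\eta\br_\eta+\beta e^{-\psi}\br_\xi .
\]
These are the equations of an affine sphere. Their compatibility conditions are
\begin{equation}\label{tz}
\alpha_\eta=\beta_\xi=0,\qquad \psi_{\xi\eta}+\kappa e^\psi+\alpha\beta e^{-2\psi}=0 .
\end{equation}

The dispersion is field-dependent, so $\kappa\ne0$, and we may take $w=\kappa h$. If $\psi_{\xi\eta}\not\equiv0$, then \eqref{alt} gives $C=0$, and we are in case (A).

Otherwise the affine sphere is flat (compare \cite{MR}). We can reparametrize $\xi$ and $\eta$ so that $\psi=0$. By \eqref{tz}, $\alpha$ and $\beta$ are then nonzero constants. From $\br_{\xi\xi\xi}=-\alpha\kappa\br$ and $\br_\eta=\br_{\xi\xi}/\alpha$ we get
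\[
\br=\sum_{j=1}^3\mathbf v_j\exp\bigl(c_j\xi+c_j^2\eta/\alpha\bigr),
\]
where the $c_j$ are the three cube roots of $-\alpha\kappa$. The vectors $\mathbf v_j$ form a basis, because $T(\br,\br_\xi,\br_\eta)\ne0$. As $\sum c_j=\sum c_j^2=0$, the product of the three coordinates in this basis is constant on $\mathcal M$. This is case (B), and Theorem \ref{thm2} is proved.

The same equations also describe the remaining two-component systems with a symmetry of order at least four, namely those with $w$ affine. For $\kappa=0$, conditions \eqref{alt} and \eqref{tz} force $\psi_{\xi\eta}=\alpha\beta=0$. Say $\psi=\beta=0$. Then $p=\xi$ and $q=\eta+\chi(\xi)$, with $\chi''=\alpha$, are affine coordinates on the plane $\mathcal M$, and $g=2\,dp\,dq-2\chi'(p)\,dp^2$. So in this chart $h=pq+\varphi(p)$. After a scaling of time the system is
\[
p_t=p_{xx},\qquad q_t=-q_{xx}-\varphi'(p)_{xx},
\]
and it reduces to two successive linear equations.

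\section{Concluding remarks}

The hierarchy of \cite{MMZ} is the smallest member of a family attached to periodic gradings of semisimple Lie algebras. Its bi-Hamiltonian property comes from restricting the single operator $(\partial-z\ad S)^{-1}$ to a slice. As in \cite{MMZ}, integrability here means infinitely many commuting local flows and conserved functionals. We make no claim about the global existence of solutions.

Theorem \ref{thm2} locates the known examples within their class. The WKI hierarchy and its $\mathrm{so}(3,\R)$ counterpart are two real forms of case (A). With two components, the only other integrable system with field-dependent dispersion is \eqref{vec} with $n=1$, up to a projective reciprocal transformation. With more components and scalar, field-dependent dispersion, only the octonionic system occurs.

We have not classified the systems \eqref{sys} whose dispersion is not scalar. Theorem \ref{thm1} supplies many integrable ones, among them \eqref{Fr} for $\g\neq\mathrm{sl}(3)$. It is open whether every integrable system \eqref{sys} with diagonalizable $A$ comes from a $\mathbb Z/3$-graded Lie algebra with an invariant form, not necessarily semisimple. The case of constant $\omega$ would be the natural first step.

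\end{document}
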